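\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{introthm}{Theorem}
\newtheorem*{introcor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\hX{\widehat{X}}
\def\bX{\overline{X}}
\def\Cl{\operatorname{Cl}}
\def\Spec{\operatorname{Spec}}
\def\Hom{\operatorname{Hom}}

\begin{document}

\title{Cox rings with an isolated singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the smooth complete varieties of Picard number at least two whose Cox ring is a complete intersection with an isolated singularity. There is no restriction on the dimension, the Picard number, or the number and degrees of the relations, and projectivity is not assumed. These varieties correspond bijectively to the smooth complete toric varieties of dimension at least two: each one is a canonical projective bundle over its toric partner. In particular, we obtain all smooth full intrinsic quadrics, previously known up to Picard number three.
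\end{abstract}

\maketitle

\section*{Introduction}

Toric varieties have polynomial Cox rings~\cite{Co}. A natural next class is formed by the varieties whose Cox ring is a complete intersection, singular only at the vertex. In Picard number one, it contains all smooth complete intersections of dimension at least three in projective space, apart from the linear ones. In the present paper, we determine its smooth complete members in every higher Picard number.

The first case was studied by Berchtold and Hausen~\cite[Sections~9, 10]{BeHa}. They introduced \emph{full intrinsic quadrics}, the varieties whose Cox ring is defined by one nondegenerate quadratic form. Following Kleinschmidt's toric classification~\cite{Kl}, they investigated the smooth ones with class group $\ZZ^2$, and they raised the corresponding problems for higher rank and for equations of higher degree. Fahrner and Hausen~\cite{FaHa} classified the smooth projective intrinsic quadrics of Picard number two and the full ones of Picard number three. They observed that the latter are projective space fibrations over toric varieties. For related results, see~\cite{HaKi} and~\cite{QuWr}.

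To state our result, let $B$ be a smooth complete toric variety of dimension at least two with invariant prime divisors $D_1,\ldots,D_k$. Summing up the inclusions $\mathcal{O}_B(-D_i)\subset\mathcal{O}_B$ gives an exact sequence of vector bundles
$$
0\;\to\;\mathcal{V}_B\;\to\;\bigoplus_{i=1}^k\mathcal{O}_B(-D_i)\;\to\;\mathcal{O}_B\;\to\;0 .
$$
Let $X_B\to B$ be the bundle of lines in $\mathcal{V}_B$. The main result is the following, see Theorem~\ref{main}.

\begin{introthm}
The assignment $B\mapsto X_B$ is a bijection between the isomorphism classes of
\begin{itemize}
\item smooth complete toric varieties of dimension at least two,
\item smooth complete varieties of Picard number at least two whose Cox ring is an isolated complete intersection singularity.
\end{itemize}
\end{introthm}

Thus, for isolated singularities, both problems have a uniform answer. Equations of higher degree, systems of several equations and quadrics of odd rank never occur, and what remains is governed exactly by complete regular fans. Toric results now carry over, see Corollaries~\ref{numerical} and~\ref{projective}:

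\begin{introcor}
Let $X$ be a variety of the second kind, of dimension $n$ and Picard number $\rho$. Then $X$ is rational, has a free class group and is a hypersurface in a smooth complete toric variety. The number $n-\rho$ is positive and odd. If $\rho\le4$ or $n\le7$ holds, then $X$ is projective, and both bounds are sharp.
\end{introcor}

The theory of bunched rings~\cite{BeHa} requires that any two points have a common affine neighbourhood. Complete torus quotients of a quadric may lack this property, see~\cite{BBSw} and~\cite[Section~8]{BeHa}; here it is part of the conclusion. We therefore work directly with the valuative criteria. A theorem on derivations first reduces the relations to a single one of a special form. Limits of explicit arcs then give exchange rules for certain bases of the class group, and from these rules we build the fan of $B$.

We do not settle the classification problem for non-isolated singularities. In particular, intrinsic quadrics with generators not occurring in the relation are not covered.

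\tableofcontents

\section{Arcs in the total coordinate space}
\label{sec:arcs}

We work over an algebraically closed field $\KK$ of characteristic zero. Let $X$ be a smooth complete variety with finitely generated class group $K:=\Cl(X)$ of rank~$\rho$ and finitely generated Cox ring $R$. Torsion in $K$ is allowed. The quasitorus $H:=\Spec\KK[K]$ acts on the normal variety $\bX:=\Spec R$. There is an invariant open subset $\hX\subset\bX$, with complement of codimension at least two, which is an $H$-torsor over $X$; see~\cite[Section~1.6]{ADHL}.

Since $X$ is complete, some linear form $K\to\ZZ$ is positive on the degrees of all nonconstant homogeneous elements. We refer to this as \emph{pointedness}. Choose a minimal homogeneous presentation $R=\KK[T_1,\ldots,T_r]/\mathfrak{a}$, so that $\mathfrak{a}\subset\mathfrak{m}^2$ holds for $\mathfrak{m}:=\langle T_1,\ldots,T_r\rangle$.

\begin{definition}
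We call $R$ an \emph{isolated complete intersection singularity} if $\mathfrak{a}$ is nonzero and generated by a regular sequence, and $\bX\setminus\{0\}$ is smooth.
\end{definition}

We write $[v]\in K$ for the degree of a variable $v$. A \emph{form} is an element $\lambda\in\Hom(K,\ZZ)$, and we abbreviate $\lambda([v])$ to $\lambda(v)$. The \emph{support} of a point of $\bX$ is the set of variables not vanishing at it.

\begin{lemma}
\label{basic}
\begin{enumerate}
\item For every point of $\hX$, the degrees of the variables in its support generate $K$.
\item Every torus acting on $\bX$ and commuting with $H$ leaves $\hX$ invariant.
\end{enumerate}
\end{lemma}

\proof
The first assertion says that $H$ acts freely on $\hX$. The second one is due to \'Swi\c{e}cicka~\cite[Cor.~2.3]{Sw}. It also follows from~\cite[Thm.~2.1]{AHHL}: for a normal complete variety with finitely generated Cox ring, the stabilizer of $\hX$ has finite index in the group of equivariant automorphisms of $\bX$.
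\endproof

By an \emph{arc} we mean a $\KK((s))$-valued point $\gamma$ of $\hX$. For example, if a morphism $\KK\to\bX$ meets $\hX$, then evaluating it at $s^{-1}$ gives an arc. For a form $\lambda$, let $s^\lambda\gamma$ be the arc obtained by multiplying each coordinate $v$ with $s^{\lambda(v)}$.

\begin{lemma}
\label{limit}
For every arc $\gamma$ there is precisely one form $\lambda$ such that $s^\lambda\gamma$ has coordinates in $\KK[[s]]$ and its value at $s=0$ lies in $\hX$.
\end{lemma}

\proof
The image of $\gamma$ in $X$ extends uniquely to a $\KK[[s]]$-valued point. This point lifts to $\hX$, uniquely up to $H(\KK[[s]])$, and any lift differs from $\gamma$ by a unique element of $H(\KK((s)))=\Hom(K,\ZZ)\times H(\KK[[s]])$.
\endproof

We call $\lambda$ the \emph{form of $\gamma$}, and the value of $s^\lambda\gamma$ at $s=0$ the \emph{limit of $\gamma$}.

\section{A bundle over a toric variety}

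In this section, we compute the Cox ring of $X_B$ and show that $X_B$ determines~$B$. Cox rings of the closely related projectivized (co)tangent bundles of toric varieties are studied in~\cite{HaSu} and~\cite{GHPS}.

Let $B$ be a smooth complete toric variety of dimension $d\ge2$, whose fan has $k\ge3$ rays. Let $\widehat{B}\subset\KK^k$ be its Cox construction. Then $X_B$ is the quotient of
$$
\hX_B\;:=\;\{(x,y)\in\widehat{B}\times(\KK^k\setminus\{0\});\ x_1y_1+\ldots+x_ky_k=0\}
$$
by the free torus action defined by the degrees
$$
[x_i]:=([D_i],0),\qquad [y_i]:=(-[D_i],1)\qquad\text{in }\Cl(B)\oplus\ZZ .
$$
For $B=\PP^d$, we obtain the variety of incident points and hyperplanes of $\PP^d$.

\begin{proposition}
\label{bundle}
The variety $X_B$ has class group $\Cl(B)\oplus\ZZ$ and Cox ring $\KK[x,y]/\langle x_1y_1+\ldots+x_ky_k\rangle$. Moreover, $X_B\cong X_{B'}$ implies $B\cong B'$.
\end{proposition}

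\proof
The ring in question is factorial, since $2k\ge5$, and has only constant units. In its spectrum $\bX$, the complement of $\hX_B$ has dimension at most $2k-3$, and thus codimension at least two. So the first assertion follows from the characterization of Cox rings by quotient presentations~\cite[Section~1.6.4]{ADHL}.

The dimension and the Picard number of $X_B$ determine those of $B$. Hence, for the second assertion, we may assume $B\ne\PP^d$. The set $\bX\setminus\hX_B$ is the union of $V(y)\cong\KK^k$ and the sets $\bX\cap V(x_i;\,i\in P)$, where $P$ is a primitive collection of the fan. We have $|P|\le k-2$: for $k\ge d+3$ this follows from $|P|\le d+1$, and for $k=d+2$ from~\cite{Kl}. So each of the latter sets is a quadric of rank at least four in a coordinate subspace, hence irreducible and singular at the origin.

Consequently, $V(y)$ is the only component of $\bX\setminus\hX_B$ which is smooth at the origin. Removing the other components from it leaves $\widehat{B}$, with orbit space $B$. This description depends only on $X_B$.
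\endproof

\begin{theorem}
\label{main}
Let $X$ be a smooth complete variety with finitely generated class group of rank $\rho\ge2$, whose Cox ring is an isolated complete intersection singularity. Then $X\cong X_B$ holds with a smooth complete toric variety $B$ of dimension at least two, unique up to isomorphism. Conversely, every $X_B$ has these properties.
\end{theorem}

Only the existence of $B$ remains to be shown. In Sections~\ref{sec:rel} to~\ref{sec:high}, the variety $X$ is as in the theorem.

\section{The relations}
\label{sec:rel}

We use the following theorem of Kersken~\cite{Ke}, see also~\cite[Section~3]{GrSc}. For a normal quasihomogeneous isolated complete intersection singularity with equations $f_1,\ldots,f_c$, the module of derivations is generated by the Euler derivation and the \emph{trivial derivations}. The latter are the maximal minors of the Jacobian matrix enlarged by the row $(\partial/\partial T_1,\ldots,\partial/\partial T_r)$. The rest of the argument is standard for quasihomogeneous singularities, compare~\cite{Sa}.

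\begin{proposition}
\label{normalform}
There is a homogeneous presentation
$$
R\;=\;\KK[x_1,y_1,\ldots,x_k,y_k,z_1,\ldots,z_l]/\langle f\rangle,
\qquad
f\;=\;x_1y_1+\ldots+x_ky_k+g(z),
$$
with $k\ge1$ and $l\ge0$, such that every $z_j$ occurs in $g$. If $\mu\in K$ denotes the degree of $f$, then $[z_j]=c_j\mu$ holds in $K_\QQ$, with rational numbers $0<c_j<1$.
\end{proposition}

\proof
Every form $\lambda$ defines a derivation $T_i\mapsto\lambda(T_i)T_i$ of $R$. Suppose that there are $c\ge2$ relations. Then the coefficients of the trivial derivations lie in $\mathfrak{m}^2$. So every derivation acts on $\mathfrak{m}/\mathfrak{m}^2$ as a multiple of the Euler derivation. This contradicts $\rho\ge2$. Hence there is a single relation $f$, say of degree $\mu$.

Denote by $z_1,\ldots,z_l$ the variables with degree in $\QQ\mu$. If $v$ is any other variable, choose $\lambda$ with $\lambda(\mu)=0$ and $\lambda(v)\ne0$. Then we have
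$$
\sum_i\lambda(T_i)\,T_i\,\frac{\partial f}{\partial T_i}\;=\;0 .
$$
The partial derivatives form a regular sequence, so $v$ lies in the ideal they generate. Thus $v$ is a linear combination of the partial derivatives of the quadratic part of~$f$. For degree reasons, this part has no term $vz_j$. Hence it is nondegenerate in the variables different from the $z_j$. It pairs the variables of degree $w$ with those of degree $\mu-w\ne w$. After a graded linear change of coordinates, we obtain
$$
f\;=\;\sum x_iy_i+g(z)+\sum(x_ia_i+y_ib_i)
$$
with homogeneous $a_i,b_i\in\mathfrak{m}^m$ and $m\ge2$. The graded automorphism $x_i\mapsto x_i-b_i$, $y_i\mapsto y_i-a_i$ leads to an expression of the same shape with $m+1$ in place of $m$. There are only finitely many monomials of degree $\mu$, so finally the last sum disappears.

Each $z_j$ occurs in $g$, because the singularity is isolated. Now $g\in\mathfrak{m}^2$ and pointedness give $0<c_j<1$.
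\endproof

We fix such a presentation. We call $\{x_i,y_i\}$ the $i$-th \emph{pair}, and write $\bar{v}$ for the partner of a member $v$ of a pair. From now on, the word ``variable'' refers to the $x_i$ and $y_i$ only. Their names may be interchanged inside any pair. A point of $\bX$ is \emph{isotropic} if all $z_j$ and all products $x_iy_i$ vanish at it.

\begin{lemma}
\label{span}
A form vanishing on $\mu$ and on all pairs but one is zero. In particular, $k\ge\rho$ holds. Moreover, we have $(k,l)\ne(2,0)$.
\end{lemma}

\proof
Suppose that $\lambda\ne0$ vanishes on $\mu$ and on all pairs but the first. We may assume $N:=\lambda(x_1)>0$. Write $f=x_1y_1+h(w)$, where $w$ stands for the remaining coordinates; then $h\ne0$ and $h(0)=0$. The set $\hX$ meets every divisor of $\bX$ and is $H$-invariant. So it contains $(0,1,w_0)$ and $(1,0,w_0)$ for a general point $w_0$ of a component of $V(h)$.

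Choose $w(s)$ with $w(0)=w_0$ such that $h(w(s))$ has order $mN$ for some integer $m>0$. For the arc $(-h(w(s)),1,w(s))$, both $0$ and $-m\lambda$ satisfy the condition of Lemma~\ref{limit}, a contradiction.

If $(k,l)=(2,0)$, then $\rho=2$ and $X$ is a curve. But a smooth complete curve with finitely generated class group is $\PP^1$.
\endproof

\section{Frames}

In this section, we introduce the bases of $K$ on which the proof rests, and derive the conditions imposed on them by completeness and separatedness.

\begin{definition}
A \emph{frame} is a set $I$ of $\rho$ variables, taken from distinct pairs, which is the support of a point of $\hX$. Its \emph{index set} consists of the indices of these pairs.
\end{definition}

By Lemma~\ref{basic}, the degrees of a frame generate $K$. So, once a frame exists, $K$ is free, each frame gives a basis of $K$, and the points with support $I$ form a single $H$-orbit.

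\begin{lemma}
\label{frames}
\begin{enumerate}
\item The support of any isotropic point of $\hX$ contains a frame.
\item Every variable belongs to a frame.
\item A point of $\bX$ whose support contains a frame lies in $\hX$.
\end{enumerate}
\end{lemma}

\proof
(1) Let $P$ be the support. Lemma~\ref{basic}~(2), applied to the scalings $(x_i,y_i)\mapsto(t_ix_i,t_i^{-1}y_i)$, shows that all points with support $P$ lie in $\hX$. Choose integers $\alpha_v$, $v\in P$, satisfying none of the finitely many minimal linear relations among the $[v]\in K_\QQ$. The limit of the arc $v=s^{\alpha_v}$ has support $\{v\in P;\ \alpha_v=-\lambda(v)\}$, where $\lambda$ is the form of the arc. The corresponding degrees are independent, and they generate $K$.

(2) We treat $y_1$. By Lemma~\ref{span}, no variable divides $f-x_1y_1$. Hence there is a point of $\hX$ at which $x_1$ is the only vanishing variable. Replace its coordinate $y_1$ by $s^{-1}$. The form $\lambda$ of this arc satisfies $\lambda(y_1)\ge1$ and is nonnegative on all other pairs. Lemma~\ref{span} gives $\lambda(\mu)>0$. Thus the limit is isotropic, and its support contains a frame. On this support, $\lambda$ vanishes except at $y_1$. So the frame contains $y_1$.

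(3) Let $I$ be the frame. For a sufficiently divisible $N>0$, let $\KK^*$ act with weight $0$ on $I$, weight $2N$ on the partners of its members, weight $N$ on the other variables, and weight $2Nc_j$ on $z_j$. This action preserves $\bX$, and the closure of the orbit of our point contains a point with support $I$. Now use Lemma~\ref{basic}~(2).
\endproof

\begin{lemma}
\label{separation}
Let $I$, $I'$ be frames, and let $\lambda\ne0$ be a form which is nonnegative on $I$ and nonpositive on $I'$. Set
$$
\sigma_i\;:=\;\max(0,-\lambda(x_i))+\max(0,-\lambda(y_i)).
$$
Then the minimum of the $\sigma_i$ is attained at only one index $i$, and both $x_i$ and $y_i$ lie in $I\cup I'$. In particular, $I$ and $I'$ are disjoint.
\end{lemma}

\proof
Set $\alpha_v:=\max(0,-\lambda(v))$. Suppose that the first assertion fails. After increasing $\alpha_v$ for one variable $v\notin I\cup I'$ if necessary, the minimum of the sums $\alpha_{x_i}+\alpha_{y_i}$ is attained at least twice. Then $\sum x_iy_i=0$ has a solution in $\KK[[s]]$ in which each variable $v$ has order $\alpha_v$. Together with $z=0$, this gives a $\KK[[s]]$-valued point $\gamma$ of $\bX$.

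We have $\alpha_v=0$ on $I$. Moreover, $\alpha_v+\lambda(v)$ is always nonnegative and vanishes on $I'$. By Lemma~\ref{frames}~(3), the values of $\gamma$ and $s^\lambda\gamma$ at $s=0$ both lie in $\hX$. This contradicts Lemma~\ref{limit}.

Finally, suppose $v\in I\cap I'$. Then $\lambda(v)=0$, and the pair of $v$ has $\sigma_i=\max(0,-\lambda(\mu))$. This is a lower bound for all $\sigma_j$, whereas $\bar{v}\notin I\cup I'$.
\endproof

\begin{definition}
Let $\rho\ge3$. A \emph{vertex} is a set $A$ of $\rho-1$ indices such that $\{x_a,y_a;\ a\in A\}$ is the support of a point of $\hX$.
\end{definition}

The vertices will correspond to torus fixed points of $B$. The next statement is the key to the classification.

\begin{proposition}
\label{flip}
Let $I$ be a frame. Name the variables so that $I=\{x_i;\ i\in S\}$, and write $\mu=\sum_{i\in S}m_i[x_i]$.
\begin{enumerate}
\item There is exactly one further frame $I^*$ with index set $S$. The set $J:=\{i;\ y_i\in I^*\}$ satisfies $\sum_{i\in J}m_i=2$.
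\item Let $\rho\ge3$. Then $J$ has two elements. For each $i\in J$, we have $m_i=1$, and $S\setminus\{i\}$ is a vertex. In particular, $\mu$ is primitive and $l=0$.
\end{enumerate}
\end{proposition}

\proof
For a nonzero $c\in\KK^S$ with $\sum c_i=0$, consider the arc $\gamma_c$ given by
$$
x_i=1,\qquad y_i=c_is^{-1}\qquad\text{for } i\in S,
$$
all other coordinates being zero. Let $\lambda$ be its form, and set $e:=\lambda(\mu)-1$. In $s^\lambda\gamma_c$, the order of $x_i$ is $\lambda(x_i)$, and that of $y_i$ is $e-\lambda(x_i)$ if $c_i\ne0$. In particular, we have $e\ge0$ and $\lambda\ne0$.

(1) Take all $c_i\ne0$. Then $0\le\lambda(x_i)\le e$ holds on $S$, which implies $e>0$. So the limit is isotropic, and its support is a frame $I^*$ with index set $S$. Thus $\lambda(x_i)$ equals $e$ on $J$ and $0$ on $S\setminus J$. We obtain
$$
e+1\;=\;\lambda(\mu)\;=\;e\sum_{i\in J}m_i .
$$
Hence $e=1$, and the sum equals $2$.

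Let $I'$ be any frame with index set $S$, and set $J':=\{i;\ y_i\in I'\}$. Let $\lambda'$ be the form with $\lambda'(x_i)=1$ on $J'$ and $\lambda'(x_i)=0$ on $S\setminus J'$. The base change from $I$ to $I'$ has determinant $\pm(1-\lambda'(\mu))$. So $\lambda'(\mu)$ is $2$ or $0$. In the first case, the value of $s^{\lambda'}\gamma_c$ at $s=0$ exists and has support $I'$, and Lemma~\ref{limit} gives $I'=I^*$. In the second case, both $0$ and $\lambda'$ satisfy the condition of that lemma for the arc $x_i=1$, $y_i=c_is$. This gives $I'=I$.

(2) Fix $i\in J$. Since $\rho\ge3$, we can choose $c$ with $c_i$ as its only zero entry. If $e>0$, then the support of the limit is a frame with index set $S$ not containing $y_i$. So it is $I$, which forces $\lambda=0$, a contradiction. Hence $e=0$. Then $\lambda(x_a)=0$ holds for $a\in S\setminus\{i\}$, and $1=\lambda(\mu)=m_i\lambda(x_i)$. This gives $m_i=\lambda(x_i)=1$, and the limit shows that $S\setminus\{i\}$ is a vertex. Finally, a primitive $\mu$ leaves no room for the degrees $[z_j]$ of Proposition~\ref{normalform}.
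\endproof

\section{Picard number two}

\proof[Proof of Theorem~\ref{main} for $\rho=2$]
We proceed in three steps.

\medskip\noindent
\emph{Step 1.} We have $k\ge3$.
\medskip

Otherwise $k=2$ and $l>0$ hold, so $\mu$ is not primitive. In the notation of Proposition~\ref{flip}, the only frames are $I$ and $I^*$. Lemma~\ref{frames}~(2) gives $J=\{1,2\}$, and hence $m_1+m_2=2$. Thus $\mu$ is twice a primitive element, all $z_j$ have degree $\mu/2$, and $g$ is a quadratic form.

Choose $z_0$ with $g(z_0)=-1$, and let $\lambda$ be the form of the arc
$$
x_1=x_2=1,\qquad y_1=s^{-2},\qquad y_2=0,\qquad z=z_0s^{-1}.
$$
Then $\lambda(x_i)\ge0$ and $\lambda(y_1)\ge2$ hold. If $\lambda(\mu)>2$, the limit is isotropic with $y_2=0$. So its support is $I$, which forces $\lambda=0$. Hence we have $\lambda(\mu)=2$ and $\lambda(x_1)=0$, and thus $m_2>0$. By symmetry, $m_1>0$. Then $m_1=m_2=1$, and $\mu$ is primitive, a contradiction.

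\medskip

Fix an orientation of $K\cong\ZZ^2$, and write $\det(u,v)$ for $\det([u],[v])$. In a frame $\{u,v\}$ with $\det(u,v)=1$, call $u$ \emph{first} and $v$ \emph{second}. Lemma~\ref{separation}, applied to $\det(u,\cdot)$, shows that $u$ cannot be first in one frame and second in another. So each variable has a well defined type. No variable lies in all frames, because its partner lies in some frame. Hence there are at least two variables of each type.

\medskip\noindent
\emph{Step 2.} A first variable $u$ and a second variable $w\ne\bar{u}$ form a frame.
\medskip

Let $\{u_1,u_2\}$ be a frame, and let $t$ belong to a third pair. The arc $u_1=u_2=1$, $t=s^{-1}$ has a nonzero form. So the support of its limit contains one of $\{u_1,t\}$, $\{t,u_2\}$ as a frame. In other words, $t$ may replace the member of its own type.

Now take frames $\{u,v\}$ and $\{u',w\}$. The replacement rule gives the claim unless $v=\bar{w}$ and $u'=\bar{u}$. In that case, take $t$ from a third pair. According to its type, we pass from $\{u,\bar{w}\}$ via $\{u,t\}$, or from $\{\bar{u},w\}$ via $\{t,w\}$, to $\{u,w\}$.

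\medskip\noindent
\emph{Step 3.} We have $X\cong X_B$ with $B=\PP^{k-1}$.
\medskip

Set $a(u):=\det([u],\mu)$, so that $a(\bar{u})=-a(u)$. Call a pair \emph{mixed} if it contains both types. If $u\ne u'$ are the first members of two mixed pairs, then Step~2 gives
\begin{equation}
\label{mixed}
a(u)-\det(u,u')\;=\;1\;=\;a(u')+\det(u,u'),
\end{equation}
and hence $a(u)+a(u')=2$. Suppose that some pair consists of two second variables. By Step~2, every first variable $u$ then has $a(u)=2$. So no two first variables are partners, and there are two mixed pairs. This contradicts~\eqref{mixed}. By symmetry, all pairs are mixed.

Name the first variables $x_1,\ldots,x_k$. Since $k\ge3$, equation~\eqref{mixed} gives $a(x_i)=1$ and $\det(x_i,x_j)=0$. So all $x_i$ have the same degree, which forms a basis of $K$ together with $\mu$. In particular, $l=0$. At any point of $\bX$ with $x\ne0$ and $y\ne0$, we have $x_iy_j\ne0$ for some $i\ne j$. By Step~2 and Lemma~\ref{frames}~(3), such a point lies in $\hX$. Thus $X$ contains the complete variety $X_B$ as an open subset.
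\endproof

\section{Higher Picard number}
\label{sec:high}

Now let $\rho\ge3$. By Proposition~\ref{flip}, we have $f=\sum x_iy_i$, and vertices exist. For any vertex $A$, the elements $\mu$ and $[x_a]$, $a\in A$, generate $K$ and hence form a basis. If $v$ belongs to a pair with index in $A$, let $\lambda_{A,v}$ be the form which is $1$ on $v$ and vanishes on $\mu$ and on the other pairs of $A$. Note that $\lambda_{A,\bar{v}}=-\lambda_{A,v}$.

Call a form \emph{positive} if it is nonnegative on the support of some point of $\hX$.

\begin{lemma}
\label{edge}
Let $A$ be a vertex and $j\notin A$.
\begin{enumerate}
\item There are exactly two frames with index set $A\cup\{j\}$. They differ in the pair $j$ and in exactly one pair $b\in A$. In the expansion of $\mu$ with respect to either frame, the coefficients at $j$ and $b$ equal one. The set $(A\setminus\{b\})\cup\{j\}$ is a vertex.
\item If $v$ lies in both of these frames, then $\lambda_{A,v}$ is positive.
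\end{enumerate}
\end{lemma}

\proof
(1) Take a point of $\hX$ supported on the pairs of $A$, and replace its coordinate $x_j$ by $s^{-1}$. The form $\lambda$ of this arc is nonzero, and it is nonnegative on the pairs of~$A$. So $\lambda(\mu)>0$ holds. Hence the support of the limit is a frame with index set $A\cup\{j\}$ containing $x_j$. The same works for $y_j$. Now apply Proposition~\ref{flip} to each of the two frames.

(2) The form $\lambda_{A,v}$ takes opposite values on $x_j$ and $y_j$, and it is nonnegative on all other members of the two frames. So it is nonnegative on one of the frames.
\endproof

\begin{lemma}
\label{wall}
The forms $\lambda_{A,v}$ and $-\lambda_{A,v}$ are not both positive.
\end{lemma}

\proof
Set $\lambda:=\lambda_{A,v}$, and assume the contrary. Let $C$ be the set of indices of the pairs on which $\lambda$ vanishes. Then $|C|\ge\rho-2$. Name the other pairs so that $\lambda(x_i)>0$ for $i\notin C$.

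\medskip\noindent
\emph{Case 1.} We have $|C|\ge2$.
\medskip

Write points as $(w,\xi,\zeta)$. Here $w$ comprises the pairs of $C$, while $\xi$ and $\zeta$ comprise the remaining $x_i$ and $y_i$. Then $f=q(w)+\sum\xi_i\zeta_i$, and $V(q)$ is irreducible. By assumption, $\hX$ meets both irreducible sets $\bX\cap\{\zeta=0\}$ and $\bX\cap\{\xi=0\}$. So it contains points $(w_0,\xi,0)$ and $(w_0,0,\zeta)$ with a common $w_0\ne0$. As $dq$ does not vanish at $w_0$, there is a power series $w(s)$ with
$$
w(0)=w_0,\qquad q(w(s))=-\sum\xi_i\zeta_is^{\lambda(x_i)} .
$$
Let $\gamma$ be the arc $(w(s),\xi,(\zeta_is^{\lambda(x_i)}))$. The values of $\gamma$ and $s^\lambda\gamma$ at $s=0$ are our two points. This contradicts Lemma~\ref{limit}.

\medskip\noindent
\emph{Case 2.} We have $C=\{c\}$, and thus $\rho=3$.
\medskip

If $\lambda$ or $-\lambda$ is nonnegative on the support of a point of $\bX$, then this point is isotropic. So there are frames $I$, $I'$ with $\lambda\ge0$ on $I$ and $\lambda\le0$ on $I'$. In Lemma~\ref{separation}, we have $\sigma_i=|\lambda(x_i)|$. Hence we may assume $x_c\in I$ and $y_c\in I'$.

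In the expansion of $\mu$ with respect to either frame, two coefficients equal one. Since $\lambda(\mu)=0$, we can write $I=\{x_c,u,t\}$ and $I'=\{y_c,u',t'\}$ with
\begin{equation}
\label{expand}
\mu\;=\;[x_c]+[u]-m[t]\;=\;[y_c]+[u']-m'[t'],\qquad m,m'\ge1 .
\end{equation}
Each of $[t]$ and $[t']$ completes $\mu,[x_c]$ to a basis of $K$. Therefore $\lambda(t)=1$ and $\lambda(t')=-1$, and we have $[t]+[t']\equiv r[x_c]$ modulo $\mu$ with an integer $r$.

Set $N:=\max(1,r+1)$. Define $\lambda'$ by $\lambda'(\mu)=0$, $\lambda'(x_c)=1$ and $\lambda'(t)=N$. Then
$$
\lambda'(u)=mN-1\ge0,\qquad
\lambda'(t')=r-N\le-1,\qquad
\lambda'(u')=1+m'(r-N)\le0 .
$$
So Lemma~\ref{separation} applies to $\lambda'$ as well. Now $|\lambda'|$ equals one on the pair $c$, and also on the pair of $t$ or that of $t'$. Hence the minimum in that lemma is zero, and $\lambda'$ vanishes on a pair contained in $I\cup I'$. This pair must be $\{u,u'\}$. Adding the two expansions~\eqref{expand} then gives $m[t]+m'[t']=0$, which contradicts pointedness.
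\endproof

\proof[Proof of Theorem~\ref{main} for $\rho\ge3$]
Fix a vertex $A_0$. By Lemma~\ref{wall}, we can name the pairs of $A_0$ so that none of the forms $\lambda_{A_0,y_a}$, $a\in A_0$, is positive. Let $j\notin A_0$. By Lemma~\ref{edge}, one of the two frames with index set $A_0\cup\{j\}$ contains all $x_a$, $a\in A_0$. We give its remaining member the name $y_j$. From now on, all names are fixed.

Let $\eta$ be the form with $\eta(\mu)=1$ and $\eta(x_a)=0$ for $a\in A_0$. The statement on the coefficients in Lemma~\ref{edge}~(1) shows
$$
\eta(x_i)=0,\qquad\eta(y_i)=1\qquad\text{for } i=1,\ldots,k .
$$
Let $\mathfrak{A}$ be the set of all vertices $A$ such that none of the forms $\lambda_{A,y_a}$, $a\in A$, is positive. It contains $A_0$.

\medskip\noindent
\emph{Step 1.} Let $A\in\mathfrak{A}$ and $j\notin A$. Then $\{x_a;\ a\in A\}\cup\{y_j\}$ is a frame, and $A':=(A\setminus\{b\})\cup\{j\}$ belongs to $\mathfrak{A}$ for some $b\in A$.
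\medskip

Take the two frames and the index $b$ from Lemma~\ref{edge}. By part~(2) of that lemma, both frames contain $x_a$ for every $a\in A\setminus\{b\}$. One of them also contains~$x_b$. Its remaining member is $y_j$, because $\eta$ does not vanish on a basis. Expanding $\mu$ with respect to this frame gives
$$
[x_j]\;=\;[x_b]+\sum_{a\in A\setminus\{b\}}m_a[x_a].
$$
So $\lambda_{A',y_j}$ equals $\lambda_{A,y_b}$ and is not positive. For $a\in A\setminus\{b\}$, Lemma~\ref{edge}~(2), applied to $A'$ and $b$, shows that $\lambda_{A',x_a}$ is positive. By Lemma~\ref{wall}, the form $\lambda_{A',y_a}$ is not.

\medskip\noindent
\emph{Step 2.} Let $A\in\mathfrak{A}$. Every point $p\in\bX$ with $y\ne0$ and $x_a\ne0$ for all $a\in A$ belongs to $\hX$.
\medskip

If $y_j\ne0$ for some $j\notin A$, then Step~1 and Lemma~\ref{frames}~(3) apply. So let all these $y_j$ vanish. Scaling the corresponding $x_j$ towards zero and using Lemma~\ref{basic}~(2), we may assume that they vanish too. Then $p$ lies on the irreducible quadric $Q\subset\bX$ on which all pairs outside $A$ vanish. Since $A$ is a vertex, $Q$ meets $\hX$. Hence there is an arc $\gamma$ in $Q$ with coordinates in $\KK[[s]]$ and $\gamma(0)=p$. We have to show that its form $\lambda$ is zero.

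We have $\lambda(x_a)\ge0$ for all $a\in A$, and $\lambda(y_a)\ge0$ for at least one $a\in A$. So $\lambda(\mu)\ge0$. If $\lambda(\mu)>0$, the limit is isotropic with at most $\rho-1$ variables in its support, which is impossible. Thus $\lambda(\mu)=0$. If $\lambda(x_a)>0$ for some $a\in A$, then the limit is a point of $Q$ with $x_a=0$. This makes $\lambda_{A,y_a}$ positive, contrary to $A\in\mathfrak{A}$. Hence $\lambda=0$.

\medskip\noindent
\emph{Step 3.} Construction of $B$.
\medskip

Set $K_0:=\ker(\eta)$, so that $K=K_0\oplus\ZZ\mu$. The torus $H_0:=\Spec\KK[K_0]$ acts via the degrees $[x_i]$ on
$$
U\;:=\;\bigcup_{A\in\mathfrak{A}}\{x\in\KK^k;\ x_a\ne0\text{ for all }a\in A\}.
$$
For each $A\in\mathfrak{A}$, the $[x_a]$, $a\in A$, form a basis of $K_0$. So the action is free, and $B:=U/H_0$ is a smooth toric prevariety. It is glued from affine spaces with coordinates $x_j$, $j\notin A$. By Step~2, the set
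$$
W\;:=\;\{(x,y)\in\bX;\ x\in U,\ y\ne0\}
$$
is contained in $\hX$. Hence $W/H$ is an open subset of $X$, and it is a $\PP^{k-2}$-bundle over $B$. As the image of a separated variety under a proper surjection, $B$ is separated.

Thus $B$ is a toric variety. The maximal cones of its fan are of full dimension and are indexed by the complements of the sets $A\in\mathfrak{A}$. By Step~1, every facet of a maximal cone is a facet of a second maximal cone. So the fan is complete. Then $W/H$ is complete, and we obtain $W=\hX$.

Each divisor $V(x_i)\subset\bX$ meets $\hX$. So every index $i$ gives a ray of the fan, and $U\to B$ is the Cox construction. This means $X\cong X_B$. Finally, $k\ge3$ implies $\dim(B)\ge2$.
\endproof

\section{Applications}

In the following corollaries, $X$ is as in Theorem~\ref{main}, and $n:=\dim(X)$.

\begin{corollary}
\label{numerical}
The Cox ring of $X$ is defined by one nondegenerate quadratic form of even rank, and $\Cl(X)$ is free. The variety $X$ is rational and is a hypersurface in a smooth complete toric variety. A pair $(n,\rho)$ with $\rho\ge2$ occurs if and only if $n-\rho$ is positive and odd.
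\end{corollary}

\proof
The bundle of lines in $\bigoplus\mathcal{O}_B(-D_i)$ is a smooth complete toric variety containing $X_B$ as a hypersurface. With $d:=\dim(B)$, we have $k=d+\rho-1$, and hence
$$
n\;=\;d+k-2\;=\;2d+\rho-3 .
$$
Smooth complete toric varieties exist for every $d\ge2$ and every positive Picard number. The rest is clear from Proposition~\ref{bundle}.
\endproof

\begin{corollary}
\label{projective}
The variety $X=X_B$ is projective if and only if $B$ is. In particular, $X$ is projective if $\rho\le4$ or $n\le7$. There is a nonprojective example with $\rho=5$ and $n=8$.
\end{corollary}

\proof
If $B$ is projective, then so is $X_B$. Conversely, let $L$ be an ample class on $X_B$, and let $\pi\colon X_B\to B$ be the projection. The divisor class $\pi_*(L^{k-1})$ has degree $L^{k-1}\cdot\pi^{-1}(C)>0$ on every curve $C\subset B$. By the toric Nakai criterion~\cite{Od}, it is ample.

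A smooth complete toric variety is projective if it is a surface or has Picard number at most three~\cite{KlSt}. So a nonprojective $X_B$ has $d\ge3$ and $\rho\ge5$, and thus $n\ge8$. The nonprojective smooth complete toric threefold of Picard number four, see~\cite{Od}, gives the example.
\endproof

By Corollary~\ref{numerical}, the result~\cite[Thm.~1.3]{FaHa} on Fano full intrinsic quadrics extends to relations of any number and degree:

\begin{corollary}
The variety $X$ is Fano if and only if it is the variety of incident points and hyperplanes of a projective space.
\end{corollary}

\begin{remark}
For projective $X$ with $\rho\le3$, our description agrees with~\cite[Thms.~1.1, 1.4]{FaHa}. The list for $\Cl(X)\cong\ZZ^2$ in~\cite[Section~9]{BeHa} has a second series, with degrees $e_1$, $e_2$ and $2e_2-e_1$. This series does not give smooth varieties with the stated Cox ring; note that its outer degrees span a sublattice of index two. It does not appear in~\cite{FaHa} either.
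\end{remark}

\begin{example}
The three main hypotheses of Theorem~\ref{main} are all needed. The quintic del Pezzo surface has $\rho=5$, and its total coordinate space is the cone over $G(2,5)$. This is an isolated singularity, but not a complete intersection. A smooth hypersurface of bidegree $(2,2)$ in $\PP^2\times\PP^2$ has a Cox ring with one quartic relation, whose singularities are not isolated. Finally, the surface with five singular points in~\cite[Section~11]{BeHa} is a full intrinsic quadric with $\rho=3$.
\end{example}

\end{document}
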